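\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Dil}{Dil}

\title{Trisecants, quadrisecants, and the tropical Schottky problems}
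\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize tropical Jacobians and tropical Prym varieties by their theta functions. An indecomposable principally polarized tropical abelian variety is a Jacobian if and only if its Kummer variety has a family of trisecants indexed by quadruples of points on a tropical curve. For a simple variety, a one-parameter family of flexes suffices. We prove a quadrisecant identity for tropical Prym varieties and show that it characterizes them in every dimension. We also show that the tropical analogue of Welters's trisecant conjecture is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Schottky problem} asks which principally polarized abelian varieties are Jacobians of curves. One classical answer uses the \emph{Kummer variety}, the image of the abelian variety under its second order theta functions. By Fay's identity~\cite{Fay}, any four points on a curve give a trisecant line of the Kummer variety of its Jacobian. Gunning~\cite{Gun} and Welters~\cite{Wel} proved that one-parameter families of trisecants or of flexes characterize Jacobians. Welters conjectured that one trisecant is enough, and Krichever~\cite{Kri} proved it. For Prym varieties the trisecant lines are replaced by quadrisecant planes~\cite{BD}, and the corresponding characterization is due to Grushevsky and Krichever~\cite{GK}.

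A principally polarized tropical abelian variety, or \emph{pptav}, is the quotient $X=V/\La$ of a Euclidean space by a lattice. Up to a quadratic term and a constant factor, its theta function~\cite{MZ} is
\[
\rho(z)=\min_{\la\in\La}|z-\la|^2.
\]
A metric graph has a tropical Jacobian, and a double cover of metric graphs has a tropical Prym variety. R\"ohrle and Zakharov~\cite[Section~1]{RZ} asked whether the theta functions of these varieties satisfy identities, whether the identities have a geometric meaning, and whether they characterize Jacobians and Pryms among all pptavs.

For Jacobians, tropical forms of Fay's identity were found by Inoue and Takenawa~\cite{IT}, Inoue and Iwao~\cite{II}, and George~\cite{Geo}, for various classes of planar graphs. To our knowledge no converse was known, and neither an identity nor a characterization was known for Pryms. The tropical Schottky problem for Jacobians has been approached in other ways: through matroids~\cite{BMV}, through theta constants~\cite{CKS,Man}, and through curves of minimal class~\cite{Ji}.

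\medskip

In this paper we answer the three questions, for Jacobians and for Pryms. We begin with the identities. In both of them we write $x_i=\varphi(p_i)$, where $\varphi$ is the Abel--Jacobi or the Abel--Prym map, and $ij|kl$ runs over the three partitions of $\{1,2,3,4\}$ into pairs.

\begin{maintheorem}[Theorem~\ref{thm:identities}]
Let $\Ga$ be a metric graph with effective resistance $R$. For all $p_1,\ldots,p_4\in\Ga$ and $z\in\Jac(\Ga)$, the minimum of the three numbers
\begin{equation}\label{eq:J}\tag{J}
\rho(z+x_i+x_j)+\rho(z+x_k+x_l)-R(p_i,p_j)-R(p_k,p_l)
\end{equation}
is attained at least twice.

Let $\tGa\to\Ga$ be a double cover, let $b$ be its Prym kernel (Section~\ref{subsec:prym}), and write $b_{ij}=b(p_i,p_j)$. For all $p_1,\ldots,p_4\in\tGa$ and $z\in\Prym(\tGa/\Ga)$, the minimum of the four numbers
\begin{equation}\label{eq:P}\tag{P}
\begin{aligned}
T_0&=\rho(z)+\rho(z+x_1+x_2+x_3+x_4)+2\textstyle\sum_{i<j}b_{ij},\\
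T_{ij|kl}&=\rho(z+x_i+x_j)+\rho(z+x_k+x_l)+2b_{ij}+2b_{kl}
\end{aligned}
\end{equation}
is attained at least twice.
\end{maintheorem}

These identities produce trisecant lines and quadrisecant planes of the tropical Kummer variety (Lemma~\ref{lem:kummer}). Our main results are the converse statements. The first is a tropical Gunning--Welters criterion.

\begin{maintheorem}[Theorem~\ref{thm:jacobian}]
An indecomposable pptav $X$ is a Jacobian if and only if it contains a tropical curve $C$ such that, for all $x_1,\ldots,x_4\in C$, the three points $\frac12(x_i+x_j-x_k-x_l)$ have collinear images on the Kummer variety.

A simple pptav $X$ is a Jacobian if and only if it contains a tropical curve $C$, with a point $s$ inside an edge of weight one, such that the Kummer variety has a flex in the direction of this edge at $\frac12(x-s)$ for every $x\in C$.
\end{maintheorem}

The second solves the tropical Prym--Schottky problem. Here we assume no metric or polyhedral structure on the parameter space, and no indecomposability of $X$.

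\begin{maintheorem}[Theorem~\ref{thm:prym}]
A pptav $X=V/\La$ is a Prym variety if and only if there exist a compact path-connected space $S$ with an involution, a continuous odd map $\varphi:S\to X$ that is surjective on fundamental groups, and a continuous symmetric function $b:S\times S\to\RR$, odd in each variable, satisfying~\eqref{eq:P}.
\end{maintheorem}

When $\Ga$ is a tree, identity~\eqref{eq:J} is the four-point condition that characterizes tree metrics~\cite{Bun}. Theorems~B and~C may therefore be viewed as higher genus versions of that characterization.

Both theorems use families that close up inside $X$. In contrast to the algebraic case, a local family is not enough.

\begin{maintheorem}[Theorem~\ref{thm:counterexample}]
For every $g\geq4$ there is a nonempty open set of $g$-dimensional pptavs, each of which satisfies~\eqref{eq:J} and~\eqref{eq:P} along a segment and has trisecants through three distinct points. A very general member of this set is simple, is not a Jacobian, and for $g\geq 6$ is not a Prym variety.
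\end{maintheorem}

Our proof of Theorem~A is an exchange argument from discrete convex analysis, where minimum cost flows are a standard source of M-convex functions and of their analogues on jump systems~\cite{Mur,Mur2}. The link between such functions and tree metrics appears in~\cite{HM}. The main outside input to Theorem~B is a theorem of Magazinov on Voronoi cells~\cite{Mag}, which takes the place of the irreducibility of the theta divisor.

\medskip

We close with three questions that we do not settle. First, Theorem~C uses the form of the coefficients in~\eqref{eq:P}, and we do not know whether coplanarity alone suffices, as collinearity does in Theorem~B. Second, we do not classify the pptavs with a single trisecant. Third, \cite{RZ} also asks whether such criteria are computationally effective. For given points, each identity reduces to $2^g$ conditions by Lemma~\ref{lem:kummer}, but we make no claim about the complexity of finding the family.

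\section{Setup and definitions}

We first fix our conventions on tropical abelian varieties, Kummer varieties, Jacobians, Pryms, and trees.

\subsection{Tropical abelian varieties}
A \emph{pptav} of dimension $g\geq1$ is a torus $X=V/\La$, where $\La$ is a lattice of rank $g$ in a $g$-dimensional Euclidean space $V$. Its integral structure is the dual lattice $N\subset V$, and isomorphisms of pptavs are isometries of lattices. We call $X$ \emph{indecomposable} if $\La$ is not an orthogonal direct sum of two nonzero sublattices. We call $X$ \emph{simple} if there is no subspace $0\neq U\neq V$ such that both $U$ and $U^\perp$ are spanned by vectors of $\La$. A simple pptav is indecomposable.

For almost every $z\in V$ there is a unique closest lattice point $\la(z)$, and $\rho(z)=|z-\la(z)|^2$. The function $\la(z)$ is constant on the open cells of the Voronoi tiling. A nonzero $v\in\La$ is \emph{relevant} if the cells of $0$ and $v$ share a facet, or equivalently if $\pm v$ are the only shortest vectors in $v+2\La$. Relevant vectors are primitive and generate $\La$, and $v/2$ is the center of the shared facet.

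\begin{theorem}[Magazinov, Theorem 1.9 of~\cite{Mag}]\label{thm:magazinov}
If the relevant vectors of $\La$ lie in the union of two linear hyperplanes, then the Voronoi cell of $\La$ is a direct sum of two polytopes of smaller dimension.
\end{theorem}

In this situation $X$ is decomposable. Indeed, since $v/2$ is the center of a facet with normal $v$, each relevant vector $v$ lies in the span of one summand and is orthogonal to the other.

A \emph{tropical curve} $C\subset X$ is an embedded finite connected graph, not a point, whose edges are segments with displacement vectors $\ell_ef_e$. Here $\ell_e>0$ and $f_e\in N$ is primitive. The edges carry weights $w_e\in\ZZ_{>0}$, and the outgoing vectors $w_ef_e$ sum to zero at each vertex.

\subsection{The Kummer variety}
For a class $\varepsilon\in\La/2\La$ and $u\in V$, put
\[
k_\varepsilon(u)=\min_{v\in\varepsilon}|u-v|^2.
\]
The second order theta function with characteristic $\varepsilon$ is $\max_{v\in\varepsilon}\big(\ip va-\frac14|v|^2\big)=|a|^2-\frac14k_\varepsilon(2a)$. We therefore define the \emph{Kummer map} by
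\[
\kappa:X\longrightarrow\RR^{\La/2\La}/\RR(1,\ldots,1),\qquad a\longmapsto \big(k_\varepsilon(2a)\big)_\varepsilon.
\]
Its image is the \emph{Kummer variety} (see~\cite{KY} for the case $g=2$).

Points $\kappa(a_1),\ldots,\kappa(a_n)$ are \emph{dependent} if there are $c_i\in\RR$ such that $\min_i\big(k_\varepsilon(2a_i)+c_i\big)$ is attained at least twice for every $\varepsilon$. This holds exactly when the points lift to linearly dependent vectors over the field of generalized Puiseux series, as one sees by lifting one coordinate at a time. Three dependent points are \emph{collinear}, and four are \emph{coplanar}. Translating all the $a_i$ by a $2$-torsion point permutes the coordinates, so a consistent choice of halves in Theorem~B is immaterial.

\begin{definition}
The Kummer variety has a \emph{flex} at $a$ in the direction $f\in V$ if there is $\tau_0>0$ such that any three of the points $\kappa(a+\tau f)$, $0<\tau<\tau_0$, are collinear.
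\end{definition}

\begin{lemma}\label{lem:kummer}
Let $a_i\in V$ and $c_i\in\RR$ for $i=1,\ldots,n$. The following are equivalent:
\begin{enumerate}
\item $\min_i\big(\rho(z+a_i)+\rho(z-a_i)+c_i\big)$ is attained at least twice for every $z\in V$.
\item $\min_i\big(k_\varepsilon(2a_i)+2c_i\big)$ is attained at least twice for every $\varepsilon\in\La/2\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\varepsilon$ we have $\rho(v/2+a)+\rho(v/2-a)=\frac12k_\varepsilon(2a)$, so (1) implies (2). The parallelogram law gives the addition formula
\[
\rho(z+a)+\rho(z-a)=\tfrac12\min_\varepsilon\big(k_\varepsilon(2z)+k_\varepsilon(2a)\big).
\]
To deduce (1) from (2), minimize over $i$ and $\varepsilon$ together, and apply (2) to a minimizing $\varepsilon$.
\end{proof}

Replace $z$ by $z-\frac12\sum x_i$ in the two identities. Then~\eqref{eq:J} says that the three points $\kappa\big(\frac12(x_i+x_j-x_k-x_l)\big)$ are collinear, and~\eqref{eq:P} says that they are coplanar with $\kappa\big(\frac12\sum x_i\big)$.

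\subsection{Jacobians}
Let $\Ga$ be a connected metric graph. Its $1$-chains carry the \emph{edge length pairing} $(x,y)=\sum_e\ell_ex_ey_e$, computed in any sufficiently fine model. The \emph{Jacobian} $\Jac(\Ga)$ is the pptav of the lattice $H_1(\Ga,\ZZ)$.

Fix a base point and let $c_p$ be a path from it to $p$. Decompose $c_p=\varphi(p)+c_p^\perp$, where $\varphi(p)$ is a real cycle and $c_p^\perp$ is orthogonal to all cycles. Then $\varphi:\Ga\to\Jac(\Ga)$ is the \emph{Abel--Jacobi map}, and $R(p,q)=|c_p^\perp-c_q^\perp|^2$ is the effective resistance. Contracting bridges does not change $\Jac(\Ga)$. If $\Ga$ has no bridges, then $\varphi$ embeds it as a tropical curve with all weights equal to one~\cite{MZ,BF}.

\subsection{Prym varieties}\label{subsec:prym}
We view a \emph{double cover} $\pi:\tGa\to\Ga$ as a connected metric graph $\tGa$ with an isometric involution $\iota$ and quotient $\Ga$. We allow $\iota$ to have fixed points and fixed edges. For a chain $\ga$ write $\ga^-=\ga-\iota\ga$. The \emph{Prym variety} $\Prym(\tGa/\Ga)$ is the pptav of the lattice
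\[
P=\{\ga^-:\ga\in H_1(\tGa,\ZZ)\},\qquad \ip xy=\tfrac12(x,y).
\]
This is the continuous Prym variety of~\cite{RZn}.

\begin{remark}
The principalized Prym varieties of~\cite{RZ}, defined by the lattices $\Ker\pi_*$, belong to this class after rescaling. Indeed, contracting the fixed locus of $\iota$ to one point does not change $\Ker\pi_*$, so we may assume that there is at most one fixed point. Any $x\in\Ker\pi_*$ has the form $y^-$ for an integer chain $y$. The boundary of $y$ is invariant and of degree zero, so it bounds an invariant integer chain $y'$. Then $x=(y-y')^-\in P$.
\end{remark}

Fix a base point $o$, a path $\ga_0$ from $o$ to $\iota o$, and paths $\ga_p$ from $o$ to $p$. The real chain $c_p=\ga_p^--\frac12\ga_0^-$ is well defined modulo $P$. For every walk $\ga$ from $p$ to $q$ we have
\begin{equation}\label{eq:cp}
\ga^-\equiv c_q-c_p,\qquad c_{\iota p}\equiv-c_p \pmod P.
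\end{equation}
Decompose $c_p=\varphi(p)+c_p^\perp$, where $\varphi(p)\in P\otimes\RR$ and $c_p^\perp$ is orthogonal to $P$. We call $\varphi:\tGa\to\Prym(\tGa/\Ga)$ the \emph{Abel--Prym map} and $b(p,q)=\ip{c_p^\perp}{c_q^\perp}$ the \emph{Prym kernel}. Both are continuous, and they satisfy
\begin{equation}\label{eq:odd}
\varphi(\iota p)=-\varphi(p),\qquad b(p,q)=b(q,p)=-b(\iota p,q).
\end{equation}
On homology, $\varphi$ induces the surjection $\ga\mapsto\ga^-$ onto $P$.

\subsection{Tree metrics}\label{subsec:trees}
Let $t$ be a symmetric function of two variables that vanishes on the diagonal. It satisfies the \emph{four-point condition} if, for any four points $p_i$, not necessarily distinct, the maximum of the three sums $t(p_i,p_j)+t(p_k,p_l)$ is attained at least twice. We use the following standard facts~\cite[Chapters 1 and 2]{Chi}.

Fix a base point $o$ and put $(p|q)=\frac12\big(t(o,p)+t(o,q)-t(p,q)\big)$. The four-point condition is equivalent to the inequalities $(p|q')\geq\min\{(p|q),(q|q')\}$. If it holds, then $t$ is a pseudometric, and the associated metric space embeds isometrically in an $\RR$-tree. A connected subset of an $\RR$-tree contains the geodesic between any two of its points. Finally, the signed length of the intersection of the oriented geodesics $[p,p']$ and $[q,q']$ equals
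\[
[pp'|qq']=\tfrac12\big(t(p,q')+t(p',q)-t(p,q)-t(p',q')\big).
\]

\section{The trisecant and quadrisecant identities}

In this section we prove Theorem~A. We work with general convex costs, because they are needed in Section~\ref{sec:counterexample}.

Fix four points $p_1,\ldots,p_4$ on a graph $\Ga$ or on a double cover $\tGa$. Choose a model in which these points and the base point are vertices. For a double cover, we also require that $\iota$ acts on the model without reversing any edge. A \emph{convex cost} is a function $\Phi(x)=\sum_e\Phi_e(x_e)$ on integer chains, where each $\Phi_e:\ZZ\to\RR$ is convex and tends to $+\infty$ in both directions. If each coefficient $w_e$ of an integer chain $w$ lies between $0$ and $y_e-x_e$, then
\begin{equation}\label{eq:convex}
\Phi(x+w)+\Phi(y-w)\leq\Phi(x)+\Phi(y).
\end{equation}
For $I\subset\{1,2,3,4\}$ of even size, let $A_I=\sum_{i\in I}c_{p_i}+\La$, where $\La$ is $H_1(\Ga,\ZZ)$ or $P$. This set consists of integer chains, by~\eqref{eq:cp} in the second case. Let $F(I)$ be the minimum of $\Phi$ on $A_I$.

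\begin{proposition}\label{prop:exchange}
For a graph, the minimum of $F(I)+F(I^c)$ over the three partitions $\{I,I^c\}$ into pairs is attained at least twice. For a double cover, the minimum over the four partitions into sets of even size is attained at least twice.
\end{proposition}

\begin{proof}
It suffices to show that each term is greater than or equal to some other term. Let $x\in A_I$ and $y\in A_{I^c}$ be minimizers of $\Phi$.

For a graph, take $I=\{1,2\}$. The chain $y-x$ has boundary $p_3+p_4-p_1-p_2$. Decomposing it into directed paths and cycles, we find a path $w$ from $p_1$ to $p_3$ or $p_4$, possibly trivial, whose coefficients lie between $0$ and those of $y-x$. The claim follows from~\eqref{eq:convex}.

For a double cover, put $q_i=\iota p_i$ for $i\in I$ and $q_i=p_i$ otherwise. Then $y-x\equiv\sum c_{q_i}$ modulo $P$. By~\eqref{eq:cp} we can write
\[
y-x=W_1^-+W_2^-+Z_1^-+\cdots+Z_n^-,
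\]
where the $Z_m$ are closed walks, $W_1$ is a walk from $\iota q_i$ to $q_j$, and $W_2$ is a walk from $\iota q_k$ to $q_l$, for some ordering $i,j,k,l$ of the indices. Choose such a system of walks with the smallest total number of edges. For a walk $W$, let $\overline W$ be $\iota W$ traversed backwards. Then $\overline W^{\,-}=W^-$, and replacing a walk by its bar gives another such system.

We claim that there is no cancellation in the sum. Fixed edges contribute nothing. So a cancellation means that the system traverses a directed edge $e$ that is not fixed, and also traverses $e^{-1}$ or $\iota e$.

Suppose that this happens in two different walks. After replacing one of them by its bar, we may assume that they traverse $e$ and $e^{-1}$. We delete these two edges and splice the pieces together. Two open walks $AeB$ and $Ce^{-1}D$ become $AD$ and $CB$, and a closed walk is absorbed into the other walk.

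Suppose that it happens in a single walk. We replace $AeBe^{-1}D$ by $AD$ and the closed walk $B$, and we replace $AeB(\iota e)D$ by $A\overline BD$. In every case we obtain a shorter system, which proves the claim.

Hence~\eqref{eq:convex} applies to $w=W_1^-$. By~\eqref{eq:cp}, we have $x+w\in A_J$ and $y-w\in A_{J^c}$, where $J$ is the symmetric difference of $I$ and $\{i,j\}$. Since $J\neq I,I^c$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:identities}
Every metric graph satisfies~\eqref{eq:J}, and every double cover satisfies~\eqref{eq:P}.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:exchange} to $\Phi(x)=|x+z|^2$, where $z\in\La\otimes\RR$. Put $b_{ij}=\ip{c_{p_i}^\perp}{c_{p_j}^\perp}$. By orthogonality,
\begin{equation}\label{eq:F}
F(I)=\rho\Big(z+\sum_{i\in I}x_i\Big)+\sum_{i,j\in I}b_{ij}.
\end{equation}
Subtracting $\sum_ib_{ii}$ from each term gives~\eqref{eq:P}. For a graph, the relation $2b_{ij}=b_{ii}+b_{jj}-R(p_i,p_j)$ gives~\eqref{eq:J}.
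\end{proof}

\section{Recovering a graph from its trisecants}

In this section we prove Theorem~B. The idea is that a family of flexes in the direction $f$ forces the curve to meet a level set of the character $\ip\cdot f:X\to\RR/\ZZ$ only once.

\subsection{Flexes}
For $u\in V$ and $0\neq f\in V$, consider the $\La$-periodic function
\[
m_u(z)=\ip{\la(z+u)-\la(z)}f,
\]
which is defined for almost all $z$. Since $\partial_f\rho(z)=2\ip{z-\la(z)}f$ has mean zero on $X$, the mean of $m_u$ is $\ip uf$.

\begin{lemma}\label{lem:constant}
If $X$ is indecomposable and $m_u$ is constant, then $u\in\La$.
\end{lemma}

\begin{proof}
After translating $u$ by a lattice vector, we may assume that $|u|^2=\rho(u)$. Let $v$ be a relevant vector with $\ip vf\neq0$. Near $v/2$, the function $\ip{\la(\cdot)}f$ jumps across the hyperplane through $v/2$ orthogonal to $v$. Since $m_u$ is constant, it also jumps across the parallel hyperplane near $v/2+u$. So $v/2+u$ lies on a facet of the Voronoi tiling with normal $v$. As relevant vectors are primitive, this facet separates the cells of some $\mu$ and $\mu+v$. Therefore $\ip{u-\mu}v=0$, and
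\[
\rho(v/2+u)=\tfrac14|v|^2+|u-\mu|^2\geq\tfrac14|v|^2+|u|^2.
\]
On the other hand,
\[
\rho(v/2+u)\leq\min_\pm|u\pm v/2|^2=\tfrac14|v|^2+|u|^2-|\ip uv|.
\]
Hence $\ip uv=0$. We have shown that every relevant vector is orthogonal to $f$ or to $u$. By Theorem~\ref{thm:magazinov}, $u=0$.
\end{proof}

\begin{lemma}\label{lem:flex}
Let $X$ be indecomposable and let $f\in N$ be primitive. Suppose that the Kummer variety has flexes in the direction $f$ at $0$ and at $u/2$. If $\ip uf\in\ZZ$, then $u\in\La$.
\end{lemma}

\begin{proof}
Let $\mathcal N(u)$ be the finite set of those $v\in\La$ that are the unique closest point to $u$ in $v+2\La$. For $v\in\mathcal N(u)$, the coordinate $k_{v+2\La}(u+\tau f)$ equals $|u+\tau f-v|^2$ for small $\tau$. Apply the flex condition to three distinct small values $\tau_i$. We find constants $c_i$ such that, for every $v\in\mathcal N(u)$, the minimum of the numbers $c_i-2\tau_i\ip vf$ is attained twice. A minimum of three affine functions with distinct slopes has at most two breakpoints. Hence
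\begin{equation}\label{eq:twovalues}
\ip vf\text{ takes at most two values on }\mathcal N(u).
\end{equation}

The flex at $0$ gives a flex at $\tau f/2$ for small $\tau>0$, so~\eqref{eq:twovalues} also holds for $\mathcal N(\tau f)$. This set contains $0$ and all relevant vectors with $\ip vf>0$. Therefore $\ip vf$ takes only one positive value on relevant vectors. Since these generate $\La$ and $f$ is primitive, that value is $1$.

For generic $z$, both $z-\la(z)$ and $z+u-\la(z+u)$ lie in the open Voronoi cell of $0$. It follows that $\la(z+u)-\la(z)\in\mathcal N(u)$, so $m_u$ takes at most two values. When $z$ crosses a wall at a generic point, either one of $\la(z)$ and $\la(z+u)$ changes by a relevant vector, or both change by the same one. So $m_u$ jumps by at most $1$, and its values are consecutive integers. Its mean $\ip uf$ is an integer, so $m_u$ is constant, and Lemma~\ref{lem:constant} applies.
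\end{proof}

\subsection{The criterion}
Let $C\subset X$ be a tropical curve, with its edges oriented along the vectors $f_e$. Define
\[
h:H_1(C,\ZZ)\to\La,\quad h(\ga)=\sum_e\ga_e\ell_ef_e,
\qquad
j:\La\to H_1(C,\ZZ),\quad j(\mu)_e=w_e\ip\mu{f_e}.
\]
The map $h$ is induced by the inclusion of $C$, and $j(\mu)$ is a cycle by the balancing condition.

\begin{proposition}\label{prop:edge}
Let $X$ be indecomposable, and let $s$ be an interior point of an edge $e$ of $C$. Suppose that the Kummer variety has a flex at $\frac12(x-s)$ in the direction $f_e$ for every $x\in C$. Then $\ip{h(\ga)}{f_e}=\ga_e$ for all $\ga\in H_1(C,\ZZ)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flex}, the map $C\to\RR/\ZZ$ given by $x\mapsto\ip{x-s}{f_e}$ vanishes only at $s$. Near $s$ it is strictly increasing along $e$. Its degree on a cycle $\ga$ is therefore $\ga_e$, and this degree also equals $\ip{h(\ga)}{f_e}$.
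\end{proof}

\begin{theorem}\label{thm:jacobian}
Let $X$ be an indecomposable pptav. The following are equivalent:
\begin{enumerate}
\item $X$ is the Jacobian of a metric graph.
\item There is a tropical curve $C\subset X$ such that, for all $x_1,\ldots,x_4\in C$, the three points $\kappa\big(\frac12(x_i+x_j-x_k-x_l)\big)$ are collinear.
\end{enumerate}
For any curve $C$ as in (2), we have $X\cong\Jac(C)$ with the edge lengths $\ell_e$. If $X$ is simple, then (1) and (2) are also equivalent to the following:
\begin{enumerate}
\setcounter{enumi}{2}
\item There is a tropical curve $C\subset X$, with a point $s$ inside an edge $e$ of weight one, such that the Kummer variety has a flex at $\frac12(x-s)$ in the direction $f_e$ for every $x\in C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $C$ satisfies (2), and let $s$ be an interior point of any edge $e$. Take $x_1=x$, and let $x_2,x_3,x_4$ vary on $e$ near $s$. The three points in (2) then become three arbitrary points near $\frac12(x-s)$ on the line with direction $f_e$. So the hypothesis of Proposition~\ref{prop:edge} holds for every edge.

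By Theorem~\ref{thm:identities} and Lemma~\ref{lem:kummer}, the Abel--Jacobi image of a bridgeless graph satisfies (2). Its weights are equal to one, so it also satisfies (3). Hence (1) implies both (2) and (3).

Now assume (2). By Proposition~\ref{prop:edge}, we have $\ip{h(\ga)}{f_e}=\ga_e$ for all $e$ and $\ga$. It follows that $|h(\ga)|^2=\sum\ell_e\ga_e^2$, so $h$ is an isometric embedding. It also follows that $jh(\ga)=(w_e\ga_e)_e$ is a cycle. Taking $\ga$ to be a simple cycle, we see that the weights are constant on each block of $C$. The restriction of a cycle to a block is a cycle, so $j'(\mu)=(\ip\mu{f_e})_e$ is an integer cycle for every $\mu\in\La$. The map $j'$ is adjoint to $h$, and $j'h=\Id$. Thus $hj'$ is an orthogonal projection that preserves $\La$. It is nonzero, so indecomposability gives $hj'=\Id$. Therefore $h$ is an isometry onto $\La$.

Finally, assume (3) and let $X$ be simple. The endomorphism
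\[
\alpha=hj=\sum_{e'}w_{e'}\ell_{e'}\ip\cdot{f_{e'}}f_{e'}
\]
is self-adjoint and preserves $\La$. By Proposition~\ref{prop:edge}, $\ip{\alpha\mu}{f_e}=j(\mu)_e=\ip\mu{f_e}$ for all $\mu\in\La$, so $\alpha f_e=f_e$. The kernel and the image of $\alpha-\Id$ are orthogonal complements, and both are spanned by lattice vectors. The kernel is nonzero, so $\alpha=\Id$.

This says that $C$ has minimal class, and we could now invoke the tropical Matsusaka criterion of~\cite{Ji}. We give a direct argument. With the edge lengths $\ell_{e'}/w_{e'}$ on $C$, the maps $h$ and $j$ are adjoint. Since $hj=\Id$, the map $j$ identifies $\La$ with an orthogonal direct summand of $H_1(C,\ZZ)$. The decomposition of a lattice into indecomposable summands is unique~\cite{Kne}, and the indecomposable summands of $H_1(C,\ZZ)$ are the cycle lattices of the blocks of $C$~\cite{BHN}. Hence $X$ is the Jacobian of a block.
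\end{proof}

\section{Recovering a double cover from its quadrisecants}

In this section we prove Theorem~C.

\begin{definition}
A \emph{quadrisecant family} on a pptav $X$ consists of a compact path-connected space $S$ with a continuous involution $\iota$, together with continuous maps $\varphi:S\to X$ and $b:S\times S\to\RR$. We require that~\eqref{eq:odd} holds, and that the minimum in~\eqref{eq:P} is attained at least twice for all $p_1,\ldots,p_4\in S$ and $z\in X$. The family is \emph{spanning} if $\varphi_*:\pi_1(S)\to\La$ is surjective.
\end{definition}

\begin{theorem}\label{thm:prym}
A pptav is the Prym variety of a double cover of metric graphs if and only if it has a spanning quadrisecant family.
\end{theorem}

One direction follows from Section~\ref{subsec:prym} and Theorem~\ref{thm:identities}. For the rest of the section we fix a spanning quadrisecant family on $X$. We first combine $b$ and the inner product of $V$ into one quadratic form. We then show that this form is local, and that locally it is the edge length pairing of a tree. Finally, we glue the trees.

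\subsection{The extended quadratic form}
Let $E$ be the real vector space generated by symbols $[p]$, $p\in S$, subject to $[\iota p]=-[p]$. By~\eqref{eq:odd}, $b$ defines a symmetric bilinear form on $E$. We give $E\oplus V$ the orthogonal sum of $b$ and the inner product of $V$. We denote this form by $\ip\cdot\cdot$ and write $Q(w)=\ip ww$. It is not assumed to be semidefinite.

A \emph{lift} of $p\in S$ is a vector $\xi=([p],x)$, where $x\in V$ represents $\varphi(p)$. If $\xi$ is a lift of $p$, then so is $\xi+\la$ for $\la\in\La$, and $-\xi$ is a lift of $\iota p$. Given lifts $\xi_i=([p_i],x_i)$ of four points, consider the four cosets
\[
K_s=\sum_{i=1}^4s_i\xi_i+2\La,\qquad s\in\{{+}{+}{+}{+},\ {+}{+}{-}{-},\ {+}{-}{+}{-},\ {+}{-}{-}{+}\}.
\]
Evaluate the four terms $T$ of~\eqref{eq:P} at $z=-\frac12\sum x_i$. Direct substitution shows that the four numbers $2T+\sum_ib_{ii}-2\sum_{i<j}b_{ij}$ are the minima of $Q$ on the four cosets. Hence
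\begin{equation}\label{eq:star}
\min\nolimits_s\,\min\nolimits_{w\in K_s}Q(w)\text{ is attained for at least two sign patterns }s.
\end{equation}
Any two of the sign patterns differ in exactly two places. So if $w\in K_s$ and $w'\in K_{s'}$ with $s\neq s'$, then $\frac12(w+w')$ and $\frac12(w-w')$ are both sums of two lifts. We will repeatedly use the parallelogram law in the form
\begin{equation}\label{eq:par}
\tfrac12\big(Q(w)+Q(w')\big)=Q\big(\tfrac12(w+w')\big)+Q\big(\tfrac12(w-w')\big).
\end{equation}

\begin{lemma}\label{lem:positive}
The form $Q$ is nonnegative on sums of two lifts and on sums of four lifts.
\end{lemma}

\begin{proof}
First take all four $\xi_i$ equal to $\xi$. The cosets are $4\xi+2\La$ and three copies of $2\La$. By~\eqref{eq:star}, $Q(2\xi+\la)\geq0$ for all $\la\in\La$.

Next take the lifts $\xi,\xi,\eta,\eta$. The cosets are $2\xi\pm2\eta+2\La$ and two copies of $2\La$. If $Q(\xi+\eta)<0$, then the minimum in~\eqref{eq:star} is negative, and it is attained at vectors $w$ and $w'$ in the first two cosets. But $\frac12(w+w')\in2\xi+\La$ and $\frac12(w-w')\in2\eta+\La$, so~\eqref{eq:par} contradicts the first step. Hence $Q\geq0$ on sums of two lifts.

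For four arbitrary lifts, apply~\eqref{eq:par} to minimizers for two different sign patterns. This shows that the minimum in~\eqref{eq:star} is nonnegative.
\end{proof}

By Lemma~\ref{lem:positive} and the parallelogram law, if $a$ and $a'$ are sums of two lifts, then
\begin{equation}\label{eq:quasi}
Q(a\pm a')\leq2Q(a)+2Q(a').
\end{equation}
Let $\sigma$ be the minimum of $|\la|^2$ over nonzero $\la\in\La$.

\begin{lemma}\label{lem:local}
Let $w\in K_s$ and $w'\in K_{s'}$ satisfy $Q(w),Q(w')\leq c<\sigma$. If $s=s'$, then $w=w'$. If $s$ and $s'$ differ in the places $i$ and $j$, then $Q(s_i\xi_i+s_j\xi_j+\la)\leq c$ for some $\la\in\La$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:positive} and~\eqref{eq:par}, we have $Q\big(\frac12(w-w')\big)\leq c$. The vector $\frac12(w-w')$ lies in $\La$ in the first case, and in $s_i\xi_i+s_j\xi_j+\La$ in the second.
\end{proof}

Let $d(p,q)$ be the minimum of $Q(\eta-\xi)$ over all lifts $\xi$ of $p$ and $\eta$ of $q$. Explicitly,
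\[
d(p,q)=\rho\big(\varphi(q)-\varphi(p)\big)+b(p,p)+b(q,q)-2b(p,q).
\]
The function $d$ is continuous, symmetric, $\iota$-invariant and nonnegative, and it vanishes on the diagonal. By~\eqref{eq:quasi},
\begin{equation}\label{eq:triangle}
d(p,q')\leq2d(p,q)+2d(q,q').
\end{equation}
In particular, $d(p,q)=0$ is an equivalence relation on $S$. We write $B(o,r)=\{p\in S:d(o,p)<r\}$.

If $d(p,q)<\sigma/4$, then by~\eqref{eq:quasi} there is exactly one difference $\eta-\xi$ of lifts with $Q(\eta-\xi)<\sigma/4$. We denote it by $\delta(p,q)$. By uniqueness, $\delta(\iota p,\iota q)=-\delta(p,q)$, and $\delta(p,q)+\delta(q,q')=\delta(p,q')$ whenever the three points are sufficiently close with respect to $d$.

\subsection{The local structure}
The compact set $\Dil=\{o\in S:d(o,\iota o)=0\}$ will become the fixed locus of the double cover. Near this set $d$ need not satisfy the triangle inequality, and we replace it by
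\[
t(p,q)=\min\Big\{d(p,q),\ \min_{o\in\Dil}\big(d(p,o)+d(o,q)\big)\Big\},
\]
with $t=d$ if $\Dil$ is empty. The function $t$ is continuous, symmetric and $\iota$-invariant, and $d/2\leq t\leq d$ by~\eqref{eq:triangle}. We use it to define the symbol $[pp'|qq']$ as in Section~\ref{subsec:trees}.

\begin{proposition}\label{prop:local}
Let $o,o'\in S$. The following hold for all sufficiently small $r>0$.
\begin{enumerate}
\item Suppose that $d(o,o')>0$ and $d(o,\iota o')>0$. Then $\ip{\delta(p,p')}{\delta(q,q')}=0$ for all $p,p'\in B(o,r)$ and $q,q'\in B(o',r)$.
\item Suppose that $o\notin\Dil$. Then $t$ satisfies the four-point condition on $B(o,r)$, and on this set
\[
\ip{\delta(p,p')}{\delta(q,q')}=[pp'|qq'].
\]
\item Suppose that $o\in\Dil$. Then $B(o,r)$ is $\iota$-invariant, $t$ satisfies the four-point condition on it, and on this set
\[
\ip{\delta(p,p')}{\delta(q,q')}=[pp'|qq']-[pp'|\iota q\,\iota q'].
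\]
\end{enumerate}
\end{proposition}

\begin{proof}
All the estimates $O(r)$ below follow from~\eqref{eq:quasi} and have absolute constants.

(1) Write $\delta=\delta(p,p')=\xi'-\xi$ and $\delta'=\delta(q,q')=\eta'-\eta$ as differences of lifts. Apply~\eqref{eq:star} to $\xi',-\xi,\eta',-\eta$. The first two cosets contain $\delta+\delta'$ and $\delta-\delta'$, on which $Q=O(r)$. If the minimum were attained in the third or the fourth coset, then Lemma~\ref{lem:local} would give $d(p,\iota q)=O(r)$ or $d(p,q')=O(r)$. For small $r$, both are impossible by~\eqref{eq:triangle}. So the minimum is attained in the first two cosets, and by Lemma~\ref{lem:local} it is attained at $\delta+\delta'$ and $\delta-\delta'$. Hence $Q(\delta+\delta')=Q(\delta-\delta')$, that is, $\ip\delta{\delta'}=0$.

(2) By~\eqref{eq:triangle} and compactness, $d(o,\cdot)$ has a positive lower bound on $\Dil$. Hence $t=d$ on $B(o,r)$ for small $r$. Fix a lift $\xi$ of $o$. For $p_1,\ldots,p_4\in B(o,r)$, put $\xi_i=\xi+\delta(o,p_i)$, so that $d(p_i,p_j)=Q(\xi_i-\xi_j)$. The formula for the pairing follows by polarization. Moreover,
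\[
Q(\xi_i+\xi_j-\xi_k-\xi_l)=\sum_{m<n}d(p_m,p_n)-2\big(d(p_i,p_j)+d(p_k,p_l)\big),
\]
and these three numbers are $O(r)$. If the minimum in~\eqref{eq:star} were attained in $K_{++++}$, then Lemma~\ref{lem:local} would give $d(p_3,\iota p_4)=O(r)$. This is impossible for small $r$, because $d(o,\iota o)>0$. So by Lemma~\ref{lem:local}, the minimum of the three numbers above is attained twice. This is the four-point condition.

(3) Choose a lift $\xi$ of $o$ and $\la_0\in\La$ with $Q(2\xi+\la_0)=0$. Put $\omega=\xi+\la_0/2$, so that $Q(\omega)=0$. For $p\in B(o,r)$, put $\eta_p=\omega+\delta(o,p)$. Shifting four lifts by $\la_0/2$ does not change the cosets $K_s$, so~\eqref{eq:star} applies to the vectors $\pm\eta_p$. We have $Q(\eta_p-\omega)<r$, and $Q(\eta_p+\omega)<2r$ by~\eqref{eq:quasi}. It follows that $-\eta_p-\omega=\delta(o,\iota p)$, that is, $\eta_{\iota p}=-\eta_p$. It also follows that $Q=O(r)$ on every signed sum of four vectors $\eta_p$.

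Put $G(p,q)=\ip{\eta_p}{\eta_q}$. By~\eqref{eq:star} and Lemma~\ref{lem:local}, the minimum of
\begin{equation}\label{eq:G}
\sum_{i<j}s_is_jG(p_i,p_j)
\end{equation}
over the four sign patterns is attained twice, for all $p_i\in B(o,r)\cup\iota B(o,r)$.

For the points $o,o,o,p$, the values of~\eqref{eq:G} are $3G(o,p)$ and three times $-G(o,p)$. Hence $G(o,p)\geq0$. Replacing $p$ by $\iota p$ gives $G(o,p)=0$. Therefore $d(o,p)=G(p,p)$, and $B(o,r)$ is $\iota$-invariant.

For the points $p,q,q',o$, write $x=G(p,q)$, $y=G(q,q')$ and $w=G(p,q')$. The values of~\eqref{eq:G} are
\[
x+y+w,\qquad x-y-w,\qquad -x-y+w,\qquad -x+y-w.
\]
If $x,y>0$ and $w<\min\{x,y\}$, then the third value is the unique minimum, which is impossible. So the function $G_+=\max\{G,0\}$ satisfies
\begin{equation}\label{eq:hyp}
G_+(p,q')\geq\min\{G_+(p,q),G_+(q,q')\}.
\end{equation}
Taking $q'=p$, and also replacing $q$ by $\iota q$, we obtain $|G(p,q)|\leq G(p,p)$.

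We now compute $t$. On $B(o,r)$ we have $d(p,q)=G(p,p)+G(q,q)-2G(p,q)$. A point $o_1\in\Dil\cap B(o,r)$ has $4G(o_1,o_1)=d(o_1,\iota o_1)=0$. Hence $G(o_1,\cdot)=0$ and $d(p,o_1)=G(p,p)$. By~\eqref{eq:triangle}, the points of $\Dil$ outside $B(o,r)$ do not affect $t(p,q)$ when $p$ and $q$ lie in a sufficiently small ball around $o$. So after shrinking $r$,
\[
t(p,q)=G(p,p)+G(q,q)-2G_+(p,q).
\]
This means that $(p|q)=G_+(p,q)$ for the base point $o$, and~\eqref{eq:hyp} gives the four-point condition. Finally, $G(p,q)=(p|q)-(p|\iota q)$, and expanding $\ip{\eta_{p'}-\eta_p}{\eta_{q'}-\eta_q}$ gives the formula for the pairing.
\end{proof}

\subsection{Construction of the double cover}
Let $\overline S$ be the set of equivalence classes for the relation $d=0$. By compactness, \eqref{eq:triangle} and Proposition~\ref{prop:local}, there is $r_0>0$ such that $t$ satisfies the four-point condition on every subset of $S$ of $d$-diameter less than $r_0$. The image of such a subset in $\overline S$ is a metric space that embeds in an $\RR$-tree.

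Fix $r_1>0$, much smaller than $r_0$ and $\sigma$. Call a path in $S$ \emph{short} if its image has $d$-diameter less than $r_1$. Since $t$ is continuous, the image of a short path in $\overline S$ is a connected subset of an $\RR$-tree. It therefore contains the geodesic between its endpoints, which we call the \emph{arc} of the path. If two arcs meet, then by~\eqref{eq:triangle} they lie in a common $\RR$-tree. So they intersect in a common subarc, possibly a point, and their metrics agree on it.

Choose finitely many loops in $S$, based at a point $p_0$, whose images under $\varphi$ generate $\La$. Choose also a path from $p_0$ to $\iota p_0$. Cut these paths into short pieces, and let $\tGa\subset\overline S$ be the union of the arcs of the pieces and of their images under $\iota$. Then $\tGa$ is a finite connected metric graph, and $\iota$ acts on it as an isometric involution.

\begin{lemma}\label{lem:pairing}
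The following holds if $r_1$ is sufficiently small. Let $a$ and $a'$ be oriented subarcs of arcs in $\tGa$, whose endpoints are represented by $p,p'\in S$ and $q,q'\in S$, respectively. Then
\[
\ip{\delta(p,p')}{\delta(q,q')}=(a,a')-(a,\iota a'),
\]
where the right hand side uses the edge length pairing on $\tGa$.
\end{lemma}

\begin{proof}
By~\eqref{eq:triangle} and the compactness of $S\times S$, it suffices to prove the formula when $a$ and $a'$ lie in sufficiently small balls around given points $o$ and $o'$.

If $d(o,o')>0$ and $d(o,\iota o')>0$, then $a$ is disjoint from $a'$ and $\iota a'$, and both sides vanish by Proposition~\ref{prop:local}(1). If $d(o,o')=0$, then both arcs lie in a small ball around $o$, where $(a,a')=[pp'|qq']$. For $o\notin\Dil$, the arcs $a$ and $\iota a'$ are disjoint, and we apply part (2). For $o\in\Dil$, we apply part (3). The case $d(o,\iota o')=0$ reduces to the previous one, because both sides change sign when $a'$ is replaced by $\iota a'$.
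\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prym}]
Choose a model of $\tGa$ in which every arc is a union of edges, and choose a representative in $S$ for each vertex. To an oriented edge from $p$ to $p'$ we assign the vector $\delta(p,p')$. Extending linearly, we obtain a map $\delta:C_1(\tGa,\ZZ)\to E\oplus V$.

For a cycle $\ga$, the $E$-components cancel and the $V$-component represents $0\in X$. Hence $\delta(\ga)\in\La$. By Lemma~\ref{lem:pairing},
\begin{equation}\label{eq:isometry}
|\delta(\ga)|^2=(\ga,\ga)-(\ga,\iota\ga)=\tfrac12(\ga^-,\ga^-).
\end{equation}

We claim that $\delta:H_1(\tGa,\ZZ)\to\La$ is surjective. Consider one of the chosen loops, cut at the points $p_0,p_1,\ldots,p_n=p_0$, and let $\la\in\La$ be the class of its image in $X$. Lift the loop to $E\oplus V$ so that the $V$-component is continuous. Along the piece starting at $p_{i-1}$, the value of $Q$ on the increment of the lift is continuous and starts at $0$. Whenever this value is less than $\sigma/4$, it equals a value of $d$ and so is less than $r_1$. It therefore stays below $r_1$, and the increment over the piece is $\delta(p_{i-1},p_i)$. Thus $\la=\sum_i\delta(p_{i-1},p_i)$.

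Let $\ga\in H_1(\tGa,\ZZ)$ be the sum of the arcs of the pieces. By Lemma~\ref{lem:pairing}, the vector $\la-\delta(\ga)$ is orthogonal to every vector $\delta(q,q')$ occurring in that lemma. It is a linear combination of such vectors, so it is orthogonal to itself. Since it lies in $\La$, it is zero. This proves the claim.

We now have two surjections from $H_1(\tGa,\ZZ)$ onto positive definite lattices: the map $\delta$ onto $\La$, and the map $\ga\mapsto\ga^-$ onto $P$. By~\eqref{eq:isometry} they pull back the two forms to the same form. So they have the same kernel and induce an isometry $P\cong\La$. Hence $X\cong\Prym(\tGa/\Ga)$, where $\Ga=\tGa/\iota$.
\end{proof}

\section{A single trisecant does not suffice}\label{sec:counterexample}

We now show that the global hypotheses in Theorems~\ref{thm:jacobian} and~\ref{thm:prym} cannot be replaced by local ones. The construction hides an arbitrary lattice inside the cost of one edge of a circle.

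Let $\La_0\subset V_0$ be a lattice of rank $g-1$, with theta function $\rho_0$ and covering radius $\mu$. Let $y\in V_0$, let $\ell>2\mu^2$, and let $n$ be a unit vector orthogonal to $V_0$. Define
\begin{equation}\label{eq:example}
\La=\La_0\oplus\ZZ\big(y+\sqrt\ell\,n\big)\subset V=V_0\oplus\RR n.
\end{equation}
The Gram matrices of these lattices form a nonempty open subset of the cone of positive definite $g\times g$ matrices.

\begin{theorem}\label{thm:counterexample}
Let $X=V/\La$ be as in~\eqref{eq:example}, and define $\varphi(p)=pn/\sqrt\ell$ for $p\in[-\ell/2,\ell/2]$.
\begin{enumerate}
\item For suitable continuous kernels $R$ and $b$, identity~\eqref{eq:J} holds on $[0,\ell/2]$, and identity~\eqref{eq:P} holds on $[-\ell/2,\ell/2]$ with $\iota p=-p$.
\item The Kummer variety of $X$ has a four-parameter family of trisecants, each through three distinct points.
\item A very general such $X$ is simple. It is not a Jacobian if $g\geq4$, and it is not a Prym variety if $g\geq6$.
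\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\Ga$ be a circle of length $\ell$, made of the segment $[0,\ell/2]$ and one more edge $e$. Identify $H_1(\Ga,\RR)$ with $\RR n$, so that the generator is $\sqrt\ell\,n$. With base point $0$, the Abel--Jacobi map of $\Ga$ on the segment is then $\varphi$. For $z=z_0+z_1\in V_0\oplus\RR n$, consider the cost
\[
\Phi(x)=|x+z_1|^2+\rho_0(x_ey+z_0).
\]
Since $0\leq\rho_0\leq\mu^2$, the second differences of $\Phi_e$ are at least $\ell-2\mu^2>0$. So $\Phi$ is a convex cost. For points $p_i$ on the segment, the chains $c_{p_i}$ avoid $e$. Minimizing over $x_e\in\ZZ$ therefore gives formula~\eqref{eq:F}, where $\rho$ is now the theta function of $X$ and the $b_{ij}$ are those of $\Ga$. Proposition~\ref{prop:exchange} then gives~\eqref{eq:J}.

For~\eqref{eq:P}, let $\tGa$ consist of two copies of $\Ga$, glued at $0$ and exchanged by $\iota$. The map $x\mapsto x^-$ identifies chains on $\Ga$ isometrically with antisymmetric chains on $\tGa$, and identifies $H_1(\Ga,\ZZ)$ with $P$. We add the term $\rho_0(x_ey+z_0)$ to the cost of one copy of $e$ and apply Proposition~\ref{prop:exchange} to $\tGa$.

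(2) Let $\varepsilon$ be the class of $y+\sqrt\ell\,n$. No vector in this class is orthogonal to $n$. So for small $\tau$, the difference $k_\varepsilon(\tau n)-k_0(\tau n)$ is a strictly decreasing function of $|\tau|$. Hence four generic points of the segment near $0$ give three distinct points of the Kummer variety. They are collinear by (1) and Lemma~\ref{lem:kummer}.

(3) The Gram matrices of non-simple pptavs lie in countably many proper linear subspaces. Those of Jacobians lie in countably many subspaces of dimension at most $3g-3$~\cite{BMV}. The Gram matrix of a Prym variety is a combination of the squares of the edge coordinates on $P$, and there are at most $3g$ distinct nonzero such squares. For a free cover, this is because the target graph has genus $g+1$. Any other cover is, after contracting its fixed edges, a contraction of a free cover whose Prym variety has the same dimension~\cite[Sections 2.2 and 3.2]{RZ}. It remains to note that $g(g+1)/2$ exceeds $3g-3$ for $g\geq4$, and exceeds $3g$ for $g\geq6$.
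\end{proof}

\end{document}
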